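\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Addition formulae for trigonal curves]
{A Short Proof of the Addition Formulae for Trigonal Curves of Genus Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive by hand the two main addition theorems of Eilbeck, Enolski,
Matsutani, \^Onishi and Previato: the two-term formula for the general
$(3,4)$-curve and the three-term formula for the purely trigonal
curve. The proof uses only classical properties of Riemann's theta
function. Its main step is to show that the Taylor series of
$-\sigma^2\wp_{33}$ begins with the equation of the curve.
\end{abstract}

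\maketitle

\section*{Introduction}

The Abelian functions of an algebraic curve become explicit objects
when they are written as logarithmic derivatives of a
$\sigma$-function. Baker \cite{ba07} worked out this idea of
Weierstrass and Klein in genus two, and Buchstaber, Enolskii and Leykin
\cite{bel00} applied it to trigonal curves. The model for the theory is
the elliptic case, where $\wp=-(\log\sigma)''$ and
\[
-\frac{\sigma(u+v)\sigma(u-v)}{\sigma(u)^2\sigma(v)^2}=\wp(u)-\wp(v).
\]

The two main theorems of Eilbeck, Enolski, Matsutani, \^Onishi and
Previato \cite[Theorems 8.1 and 9.1]{eemop} are analogues of this
formula for the $(3,4)$-curve. Their proofs pass through Klein's
bi-differential, fifteen fourth-order differential equations, a long
expansion of $\sigma$, tests of linear independence, and a system for
undetermined coefficients. The last four steps rely on computer
algebra. Undetermined coefficients are also the method of later papers
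such as \cite{bego,eeo}. The expansion of $\sigma$ is now much better
understood, through work of Nakayashiki \cite{na10} and of Eilbeck,
Gibbons, \^Onishi and Yasuda \cite{egoy}. There are also determinant
formulae in which all arguments, or all but one, are points of the
curve \cite{na10,he26}. We know of no earlier proof of the two
theorems that is free of machine calculation.

We give such a proof here (Theorems \ref{T1} and \ref{T2}). Let $F$ be
the quartic form defining the curve. We show that
\[
\sigma(u)^2\wp_{33}(u)=-F(u)+(\text{terms of degree at least }6).
\]
This identity and the cubic terms of $\sigma$ replace the long
expansion. The two-term formula then follows by matching terms of
degree at most two in $v$ and putting $v=u$. No differential equation
is needed for it. The three-term formula follows by matching six Taylor
coefficients in $v$. It needs one differential equation, which we prove
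in a few lines. No result of \cite{eemop} is used, and we do not
reprove its expansion theorem or its lists of relations. Our statement
of the three-term formula restores a term that is missing from the
printed one (Remark \ref{misprint}).

The geometry behind the displayed identity is old. Frobenius
\cite{fr89} found a second order theta function in genus three whose
leading term is the equation of the plane quartic; see van Geemen and
van der Geer \cite{gg86} and de Jong \cite{dj19}. That a second order
theta function vanishing to order four at the origin vanishes on the
surface $C-C$ is an observation of Fay; see \cite[Section 1]{pp98}.
Lemma \ref{diff} is a variant of it, which we prove directly. Low-order
Taylor coefficients have also been used in genus two, for example by
Smirnov \cite{sm26} for second order functions and by Tsuchiya
\cite{ts26} for triple products. Our contribution is to identify
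Frobenius' function with $\sigma^2\wp_{33}$ from the cubic terms of
$\sigma$, and to deduce from this every coefficient of both formulae.

Section \ref{curve} fixes notation and lists the classical facts we
assume. Section \ref{sigma} defines $\sigma$, and Section \ref{abelian}
proves the identity above. The first addition theorem is in Section
\ref{add1}. Section \ref{pure} specializes to the purely trigonal
curve, and Section \ref{add2} contains the second addition theorem.
Appendix \ref{norm} checks that our normalization of $\sigma$ agrees
with the usual one by differentials of the second kind.

\tableofcontents

\section{The trigonal curve of genus three}\label{curve}

Let $C$ be a non-singular curve $f(x,y)=0$, completed by one point
$\infty$, where
\begin{align*}
f(x,y)={}&y^3+(\mu_1x+\mu_4)y^2+(\mu_2x^2+\mu_5x+\mu_8)y\\
&-(x^4+\mu_3x^3+\mu_6x^2+\mu_9x+\mu_{12}).
\end{align*}
For $u=(u_1,u_2,u_3)$ we write the homogeneous equation as
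\[
F(u)=u_1^4f(u_2/u_1,u_3/u_1)=u_1G(u)-u_2^4,
\]
so that
\begin{align*}
G(u)={}&u_3^3+(\mu_1u_2+\mu_4u_1)u_3^2
+(\mu_2u_2^2+\mu_5u_1u_2+\mu_8u_1^2)u_3\\
&-(\mu_3u_2^3+\mu_6u_1u_2^2+\mu_9u_1^2u_2+\mu_{12}u_1^3).
\end{align*}
We put $\partial_i=\partial/\partial u_i$. Subscripts on $F$, $G$, and
later on $\sigma$, $\rho$, denote these derivatives. The symbol $O(n)$
stands for a power series whose terms have ordinary total degree at
least $n$.

The functions $x$ and $y$ have poles of orders $3$ and $4$ at $\infty$,
and $1,x,y$ is a basis of $\varGamma(C,\mathcal O(4\infty))$. The form
$\omega_1=dx/f_y=-dy/f_x$ has divisor $4\infty$. Put
\[
\omega=(\omega_1,\omega_2,\omega_3)=(1,x,y)\,\omega_1,\qquad
A(P)=\int_\infty^P\omega .
\]
Let $\Lambda$ be the period lattice and $J=\mathbb C^3/\Lambda$. Let
$\Theta\subset J$ be the divisor of all points $A(P_1)+A(P_2)$; we use
the same letter for its inverse image in $\mathbb C^3$. We write
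$\varGamma_n=\varGamma(J,\mathcal O(n\Theta))$ for the space of
meromorphic functions on $J$ with polar divisor at most $n\Theta$.

We assume the following three facts; see \cite[Chapter II, \S\S1,
3]{mu83} and \cite[Chapter VI]{fk92}.

\begin{enumerate}
\item[(R1)] Since $4\infty$ is canonical, $\Theta$ is the divisor of a
Riemann theta function with half-integer characteristic, which we write
as $\theta(u)$ in the coordinates $u$. It is even or odd. For
$\ell\in\Lambda$, the quotient $\theta(u+\ell)/\theta(u)$ is the
exponential of an affine function of $u$. By Riemann's singularity
theorem, $\theta$ vanishes at $0$ to order $h^0(2\infty)=1$.
\item[(R2)] If $P\mapsto\theta(A(P)-u)$ is not identically zero, its
divisor has degree $3$ and Abel image $u$ in $J$.
\item[(R3)] We have $\dim\varGamma_2=8$, and the even functions in
$\varGamma_3$ form a space of dimension $14$.
\end{enumerate}
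For (R3), recall that after translation by a half-period, which
preserves parity on $J$, a basis of $\varGamma_n$ in normalized
coordinates is $\vartheta[a/n,0](nz,n\tau)/\vartheta(z,\tau)^n$ with
$a\in(\mathbb Z/n)^3$. The map $z\mapsto-z$ acts on this basis by
$a\mapsto-a$, and for $n=3$ there are $14$ orbits.

We also need the first terms of $A$ at $\infty$. Take
$t=\int_\infty^P\omega_3$ as local parameter, and put $X=x/y$ and
$Z=1/y$, so that $dA/dt=(Z,X,1)$. The equation $F(Z,X,1)=0$ gives
$Z=X^4-\mu_1X^5+\cdots$. By Euler's relation for $F$,
\[
dX=\frac{xf_x+yf_y}{y^2}\,\omega_1=-F_1(Z,X,1)\,dt
=-(1+\mu_1X+\cdots)\,dt .
\]
Hence $X=-t+\frac12\mu_1t^2+\cdots$ and $Z=t^4-\mu_1t^5+\cdots$, and so
\begin{equation}\label{At}
A(t)=\big(\tfrac15t^5-\tfrac16\mu_1t^6+\cdots,\
-\tfrac12t^2+\cdots,\ t\big).
\end{equation}

\section{The $\sigma$-function}\label{sigma}

\begin{lemma}\label{cubic}
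There is exactly one function $\sigma=ae^{q}\theta$, with $a$ a
constant and $q$ a quadratic form, whose linear part is $u_1$ and whose
cubic part does not involve $u_1$. It is odd, and
\begin{equation}\label{sig}
\sigma(u)=u_1-u_2^2u_3-\tfrac13\mu_1u_2^3+\rho(u)+O(7),
\end{equation}
where $\rho$ is a form of degree five.
\end{lemma}

\begin{proof}
By (R1), $\theta$ has a non-zero linear part, so it is odd. The
coefficients of $t$ and $t^2$ in $\theta(A(t))=0$ show that this linear
part is a multiple of $u_1$. This fixes $a$. The factor $e^q$ adds
$u_1q$ to the cubic part, and this fixes $q$.

The coefficients of $t^3$ and $t^4$ in $\sigma(A(t))=0$ show that
$u_3^3$ and $u_2u_3^2$ do not occur in $\sigma$. The cubic part is
therefore $\alpha u_2^2u_3+\beta u_2^3$. Now put $s=-t$ in the identity
$\sigma(A(t)+A(s))=0$ and in its derivative with respect to $t$. At the
point
\[
A(t)+A(-t)=\big(-\tfrac13\mu_1t^6+\cdots,\ -t^2+\cdots,\ 0\big)
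\]
we obtain
\[
0=\sigma=-(\tfrac13\mu_1+\beta)t^6+\cdots,\qquad
0=Z\sigma_1+X\sigma_2+\sigma_3=(1+\alpha)t^4+\cdots .
\]
Thus $\alpha=-1$ and $\beta=-\frac13\mu_1$.
\end{proof}

We take this function as the $\sigma$-function of $C$. It is compared
with the definition in \cite{eemop} in Appendix \ref{norm}.

\section{Abelian functions with poles of order two}\label{abelian}

As usual, let $\wp_{ij}=-\partial_i\partial_j\log\sigma$, with further
subscripts denoting further derivatives, and let
$Q_{i333}=\wp_{i333}-6\wp_{i3}\wp_{33}$. These functions are even and,
by (R1), periodic. They lie in $\varGamma_2$, because
\begin{equation}\label{bilinear}
\begin{aligned}
S_{ij}:=\sigma^2\wp_{ij}&=\sigma_i\sigma_j-\sigma\sigma_{ij},\\
\sigma^2Q_{i333}&=\sigma_i\sigma_{333}-\sigma\sigma_{i333}
+3\sigma_3\sigma_{i33}-3\sigma_{i3}\sigma_{33}.
\end{aligned}
\end{equation}

\begin{lemma}\label{diff}
Let $g\in\varGamma_2$ be even, and suppose that
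$\sigma^2g=B(u,u)+O(4)$ with $B$ a symmetric bilinear form. For finite
points $P=(x,y)$ and $P'=(z,w)$ of $C$, put $p=(1,x,y)$ and
$p'=(1,z,w)$. Then
\[
g\big(A(P)-A(P')\big)=B(p,p').
\]
\end{lemma}

\begin{proof}
Fix $P'$. Near $P'$ the integral $\xi=\int_{P'}^P\omega_1$ is a local
parameter, and
\begin{equation}\label{near}
A(P)-A(P')=\xi p'+O(\xi^2).
\end{equation}
So $\sigma(A(P)-A(P'))=\xi+\cdots$ is not identically zero. By (R2) and
Abel's theorem its divisor is linearly equivalent to $P'+2\infty$. It
equals $P'+2\infty$, since $h^0(P'+2\infty)=1+h^0(2\infty-P')=1$.

By \eqref{near}, the function $P\mapsto g(A(P)-A(P'))$ is regular at
$P'$, with value $B(p',p')$. Its only pole is therefore at $\infty$, of
order at most $4$, so it is a linear form in $p$. As $g$ is even, the
function is symmetric in $P$ and $P'$. Hence it equals $B'(p,p')$ for
some symmetric bilinear form $B'$. We have $B'(p',p')=B(p',p')$ for all
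$P'$, and $C$ lies on no conic. Thus $B'=B$.
\end{proof}

\begin{prop}\label{key}
We have $\sigma^2\wp_{33}=-F+O(6)$ and $\rho_{33}=G$.
\end{prop}

\begin{proof}
By \eqref{sig} and \eqref{bilinear},
\[
S_{33}=u_2^4-u_1\rho_{33}+O(6).
\]
Lemma \ref{diff}, with $B=0$, gives $S_{33}(A(P)-A(P'))=0$. By
\eqref{near}, the coefficient of $\xi^4$ in this identity says that the
quartic form $u_2^4-u_1\rho_{33}$ vanishes at every $p'$. It is
therefore a constant multiple of $F=u_1G-u_2^4$. The coefficient of
$u_2^4$ shows that the constant is $-1$.
\end{proof}

In particular $\sigma^2Q_{1333}=G_3-u_1G_{13}+O(4)$. Together with
\eqref{sig} and \eqref{bilinear}, this gives the following congruences
modulo $O(4)$:
\begin{equation}\label{jets}
\begin{gathered}
\begin{aligned}
\sigma^2&\equiv u_1^2,&\quad S_{13}&\equiv-u_2^2,&\quad
S_{12}&\equiv-2u_2u_3-\mu_1u_2^2,\\
S_{11}&\equiv1,&S_{23}&\equiv2u_1u_2,&
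S_{22}&\equiv2u_1u_3+2\mu_1u_1u_2,
\end{aligned}\\
\sigma^2Q_{1333}\equiv3u_3^2+2\mu_1u_2u_3+\mu_2u_2^2-\mu_8u_1^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{ker2}
If $g\in\varGamma_2$ and $\sigma^2g=O(4)$, then $g$ is a constant
multiple of $\wp_{33}$.
\end{lemma}

\begin{proof}
The seven polynomials in \eqref{jets} are linearly independent, and
$\dim\varGamma_2=8$. So the functions in question form a space of
dimension at most one. By Proposition \ref{key} it contains the
non-zero function $\wp_{33}$.
\end{proof}

\section{The first addition theorem}\label{add1}

For functions $g,h$ on $J$ we write $[g,h]=g(u)h(v)-g(v)h(u)$.

\begin{theorem}\label{T1}
For every non-singular curve $f(x,y)=0$ we have, on $J\times J$,
\begin{align*}
-\frac{\sigma(u+v)\sigma(u-v)}{\sigma(u)^2\sigma(v)^2}
={}&[\wp_{11},1]+[\wp_{12},\wp_{23}]+[\wp_{13},\wp_{22}]
+\tfrac13[\wp_{33},Q_{1333}]\\
&-\tfrac13\mu_1[\wp_{12},\wp_{33}]-\mu_1[\wp_{13},\wp_{23}]\\
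&+\tfrac13(\mu_1^2-\mu_2)[\wp_{13},\wp_{33}]
+\tfrac13\mu_8[\wp_{33},1].
\end{align*}
\end{theorem}

\begin{proof}
Call the left side $L(u,v)$. It is periodic in $u$ by (R1), and
antisymmetric because $\sigma$ is odd. Fix $u\notin\Theta$ with
$\wp_{33}(u)\ne0$. Then $L(u,\cdot)\in\varGamma_2$, and Taylor's
formula for $\log\sigma$ at $u$ gives, as a series in $v$,
\[
\sigma(v)^2L(u,v)=-1+\sum_{i,j}\wp_{ij}(u)v_iv_j+O(4).
\]
Define
\begin{gather*}
E_{11}=1,\qquad E_{12}=\wp_{23},\qquad
E_{13}=\wp_{22}-\mu_1\wp_{23},\\
E_{22}=-\wp_{13},\qquad E_{23}=\mu_1\wp_{13}-\wp_{12},\\
E_{33}=\tfrac13\big(Q_{1333}+\mu_1\wp_{12}
-(\mu_1^2-\mu_2)\wp_{13}+\mu_8\big).
\end{gather*}
By \eqref{jets}, $\sigma(v)^2E_{ij}(v)$ is $v_i^2+O(4)$ for $i=j$ and
$2v_iv_j+O(4)$ for $i<j$. So by Lemma \ref{ker2} there is a number
$a(u)$ such that
\begin{align*}
L(u,v)&=-\wp_{11}(v)+\sum_{i\le j}\wp_{ij}(u)E_{ij}(v)
+a(u)\wp_{33}(v)\\
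&=[\wp_{11},1]+[\wp_{12},\wp_{23}]+[\wp_{13},\wp_{22}]
-\mu_1[\wp_{13},\wp_{23}]\\
&\qquad+\wp_{33}(u)E_{33}(v)+a(u)\wp_{33}(v).
\end{align*}
At $v=u$ the left side and all the brackets vanish, so
$a(u)=-E_{33}(u)$. The last line is thus $[\wp_{33},E_{33}]$, and
expanding it gives the remaining four terms of the theorem. The formula
holds for a dense set of $u$, hence identically.
\end{proof}

\begin{remark}
The proof shows why only $\mu_1,\mu_2,\mu_8$ occur. They are the only
parameters in the cubic part of $\sigma$ and in $G_3-u_1G_{13}$.
\end{remark}

\section{The purely trigonal curve}\label{pure}

In this section and the next, $C$ is the curve
\begin{equation}\label{purecurve}
y^3=x^4+\mu_3x^3+\mu_6x^2+\mu_9x+\mu_{12},
\end{equation}
so that
\[
G=u_3^3-\mu_3u_2^3-\mu_6u_1u_2^2-\mu_9u_1^2u_2-\mu_{12}u_1^3 .
\]
Let $\zeta=e^{2\pi\sqrt{-1}/3}$. The automorphism
$(x,y)\mapsto(x,\zeta y)$ induces the map
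$[\zeta]u=(\zeta u_1,\zeta u_2,\zeta^2u_3)$, which preserves $\Lambda$
and $\Theta$. We write $[\zeta^j]$ for its powers.

\begin{lemma}\label{sym}
We have $\sigma([\zeta]u)=\zeta\sigma(u)$ and $Q_{3333}=-3\wp_{22}$.
\end{lemma}

\begin{proof}
The quotient $\sigma([\zeta]u)/\sigma(u)$ is entire, even and nowhere
zero. Its second logarithmic derivatives are entire and periodic, hence
constant, so it has the form $ae^q$. Since
$\zeta^{-1}\sigma([\zeta]u)=u_1-u_2^2u_3+O(5)$, the first assertion
follows from the uniqueness in Lemma \ref{cubic}. Consequently the
substitution $u\mapsto[\zeta]u$ multiplies $\wp_{11},\wp_{12},\wp_{22}$
and $Q_{3333}$ by $\zeta$, multiplies $\wp_{33}$ by $\zeta^2$, and
fixes $\wp_{13}$ and $\wp_{23}$.

By \eqref{bilinear} and Proposition \ref{key},
\[
\sigma^2Q_{3333}=-u_1G_{33}+O(4)=-6u_1u_3+O(4).
\]
By \eqref{jets} and Lemma \ref{ker2}, $Q_{3333}+3\wp_{22}$ is a
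multiple of $\wp_{33}$. These two functions transform differently under
$[\zeta]$, so the multiple is zero.
\end{proof}

Let $\wp^{[ij]}$ be the determinant obtained by deleting row $i$ and
column $j$ from the matrix $(\wp_{kl})$. Modulo $\sigma$ we have
$S_{kl}\equiv\sigma_k\sigma_l$, so every $2\times2$ minor of $(S_{kl})$
is divisible by $\sigma$. Hence $\wp^{[ij]}\in\varGamma_3$. The minors
\begin{gather*}
\wp^{[11]}=\wp_{22}\wp_{33}-\wp_{23}^2,\qquad
\wp^{[22]}=\wp_{11}\wp_{33}-\wp_{13}^2,\\
\wp^{[12]}=\wp_{12}\wp_{33}-\wp_{13}\wp_{23}
\end{gather*}
are invariant under $[\zeta]$. For an even $g\in\varGamma_3$, let
$\lambda(g)$ be the coefficient of $u_1u_3^4$ in the odd entire
function $\sigma^3g$.

\begin{lemma}\label{table}
The terms of lowest degree of $\sigma^3g$, and the values $\lambda(g)$,
are as follows:
\[
\setlength{\extrarowheight}{3pt}
\begin{array}{c|cccccc}
g&1&\wp_{23}&\wp_{13}&\wp^{[11]}&\wp^{[12]}&\wp^{[22]}\\\hline
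\sigma^3g&u_1^3&2u_1^2u_2&-u_1u_2^2&-4u_1u_2^2&2u_2^3&-G\\
\lambda(g)&0&0&\frac14&-2&0&-\frac14\mu_6
\end{array}
\]
\end{lemma}

\begin{proof}
In each case $\sigma^4g$ is a quadratic expression in $\sigma^2$ and
the $S_{ij}$. Its lowest term is read from \eqref{jets} and
$S_{33}=u_2^4-u_1G+O(6)$. Dividing by $u_1$ gives the middle row.

For the last row, restrict all series to the plane $u_2=0$. There
$\sigma=u_1+O(5)$, so $\lambda(g)$ is the coefficient of $u_1^2u_3^4$
in $\sigma^4g$. On this plane $\sigma_2,\sigma_3$ and
$S_{12},S_{13},S_{23},S_{33}$ are all $O(4)$. Hence, modulo $O(8)$, the
six functions $\sigma^4g$ are
\[
u_1^4,\quad -u_1^3\rho_{23},\quad u_1^2(\rho_3-u_1\rho_{13}),\quad
-2u_1^2u_3G,\quad 0,\quad S_{33}.
\]
Since $\rho_{33}=G$, the form $\rho$ contains the terms
$\frac1{20}u_3^5$ and $-\frac12\mu_6u_1u_2^2u_3^2$. The first five
values of $\lambda$ follow at once.

For the sixth, note that
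$\partial_3^2S_{33}=\sigma_{33}^2-\sigma\sigma_{3333}$. On the plane
this agrees with $\sigma^2Q_{3333}$ modulo $O(6)$, by \eqref{bilinear}.
So Lemma \ref{sym} gives
\[
\partial_3^2S_{33}=-3S_{22}+O(6)=-6u_1u_3+3u_1\rho_{22}+O(6).
\]
Comparing coefficients of $u_1^2u_3^2$, we get
$12\lambda(\wp^{[22]})=-3\mu_6$.
\end{proof}

\begin{lemma}\label{ker3}
Let $g\in\varGamma_3$ be even and invariant under $[\zeta]$. If
$\sigma^3g=O(5)$ and $\lambda(g)=0$, then $g=0$.
\end{lemma}

\begin{proof}
From \eqref{jets} we read seven more lowest terms:
\[
\setlength{\extrarowheight}{3pt}
\begin{array}{c|ccccccc}
h&\wp_{11}&\wp^{[23]}&\wp^{[33]}&\wp_{22}&\wp_{12}&\wp^{[13]}&Q_{1333}
\\\hline
\sigma^3h&u_1&2u_2&2u_3&2u_1^2u_3&-2u_1u_2u_3&-2u_2^2u_3&3u_1u_3^2
\end{array}
\]
Together with those of Lemma \ref{table}, omitting $\wp^{[11]}$, they
are twelve linearly independent forms of degree at most three. By (R3),
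the even $h\in\varGamma_3$ with $\sigma^3h=O(5)$ therefore form a space
of dimension at most two. This space contains $\wp_{33}$ and
$N=\wp^{[11]}-4\wp_{13}$, and $N\neq0$ because $\lambda(N)=-3$. The map
$[\zeta]$ fixes $N$ and multiplies $\wp_{33}$ by $\zeta^2$. So these
two functions are a basis, and $g$ is a multiple of $N$. Now
$\lambda(g)=0$ forces $g=0$.
\end{proof}

\section{The second addition theorem}\label{add2}

\begin{theorem}\label{T2}
For every non-singular curve \eqref{purecurve} we have, on $J\times J$,
\[
\frac{\sigma(u+v)\sigma(u+[\zeta]v)\sigma(u+[\zeta^2]v)}
{\sigma(u)^3\sigma(v)^3}=R(u,v)+R(v,u),
\]
where
\begin{align*}
R(u,v)={}&\tfrac12\wp_{13}(u)\wp_{122}(v)
-\tfrac13\wp_{13}(u)\,\partial_3Q_{1333}(v)
-\tfrac34\wp_{23}(u)\wp_{112}(v)\\
&-\tfrac12\wp_{111}(u)+\tfrac14\wp_{122}(u)\wp^{[11]}(v)
-\tfrac14\wp_{222}(u)\wp^{[12]}(v)\\
&+\tfrac1{12}\partial_3Q_{1333}(u)\,\wp^{[11]}(v)
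+\tfrac12\wp_{333}(u)\wp^{[22]}(v)\\
&-\tfrac14\mu_3\wp_{333}(u)\wp^{[12]}(v)
+\tfrac12\mu_6\wp_{13}(u)\wp_{333}(v)\\
&-\tfrac14\mu_9\wp_{23}(u)\wp_{333}(v)-\tfrac12\mu_{12}\wp_{333}(u).
\end{align*}
\end{theorem}

\begin{proof}
Call the left side $T(u,v)$. It is periodic in $u$ by (R1), since
$v+[\zeta]v+[\zeta^2]v=0$. It is symmetric by Lemma \ref{sym}, and
$T(-u,-v)=-T(u,v)$ because $\sigma$ is odd. Hence
\begin{equation}\label{split}
\begin{gathered}
T(u,v)=T^+(u,v)+T^+(v,u),\\
\text{where}\quad T^+(u,v)=\tfrac12\big(T(u,v)+T(u,-v)\big).
\end{gathered}
\end{equation}
Fix $u\notin\Theta$. Then $T^+(u,\cdot)$ is an even,
$[\zeta]$-invariant element of $\varGamma_3$, and
$\sigma(v)^3T^+(u,v)$ is the part of $\sigma(v)^3T(u,v)$ that is odd in
$v$. Below, functions written without an argument are evaluated at $u$.

The logarithm of $\sigma(v)^3T(u,v)$ is three times the
$[\zeta]$-invariant part of the Taylor series of
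$\log(\sigma(u+v)/\sigma(u))$ in $v$. It therefore equals
\[
-3\wp_{13}v_1v_3-3\wp_{23}v_2v_3+K(v)
-\tfrac18\wp_{13333}v_1v_3^4+\cdots,
\]
where
\[
K(v)=-\tfrac12\big(\wp_{111}v_1^3+3\wp_{112}v_1^2v_2
+3\wp_{122}v_1v_2^2+\wp_{222}v_2^3+\wp_{333}v_3^3\big)
\]
and the dots stand for other monomials of degree at least four.
Exponentiating, we find $\sigma(v)^3T^+(u,v)=K(v)+O(5)$ and
\begin{align*}
\lambda\big(T^+(u,\cdot)\big)
&=-\tfrac18\wp_{13333}+\tfrac32\wp_{13}\wp_{333}\\
&=-\tfrac14\partial_3Q_{1333}+\tfrac18\partial_1Q_{3333}
=-\tfrac14\partial_3Q_{1333}-\tfrac38\wp_{122}.
\end{align*}
The second equality uses the definition of $Q_{i333}$, and the third
uses Lemma \ref{sym}.

By Lemmas \ref{table} and \ref{ker3}, we have
\begin{align*}
T^+(u,v)={}&a_0+a_1\wp_{23}(v)+a_2\wp_{13}(v)\\
&+a_3\wp^{[11]}(v)+a_4\wp^{[12]}(v)+a_5\wp^{[22]}(v)
\end{align*}
as soon as the cubic terms and the values of $\lambda$ match. These
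conditions are
\begin{gather*}
\begin{aligned}
-a_5&=-\tfrac12\wp_{333},&\qquad
a_0+\mu_{12}a_5&=-\tfrac12\wp_{111},\\
2a_1+\mu_9a_5&=-\tfrac32\wp_{112},&
2a_4+\mu_3a_5&=-\tfrac12\wp_{222},
\end{aligned}\\
\begin{aligned}
-a_2-4a_3+\mu_6a_5&=-\tfrac32\wp_{122},\\
a_2-8a_3-\mu_6a_5&=-\partial_3Q_{1333}-\tfrac32\wp_{122}.
\end{aligned}
\end{gather*}
Their solution is
\begin{align*}
a_0&=-\tfrac12\wp_{111}-\tfrac12\mu_{12}\wp_{333},&
a_1&=-\tfrac34\wp_{112}-\tfrac14\mu_9\wp_{333},\\
a_2&=\tfrac12\wp_{122}-\tfrac13\partial_3Q_{1333}
+\tfrac12\mu_6\wp_{333},&
a_3&=\tfrac14\wp_{122}+\tfrac1{12}\partial_3Q_{1333},\\
a_4&=-\tfrac14\wp_{222}-\tfrac14\mu_3\wp_{333},&
a_5&=\tfrac12\wp_{333}.
\end{align*}
The resulting twelve terms of $T^+$ are those of $R$, with $u$ and $v$
interchanged in some of them. The theorem follows from \eqref{split}.
\end{proof}

\begin{remark}\label{misprint}
The term $\frac12\wp_{13}(u)\wp_{122}(v)$ is absent from the display in
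\cite[Theorem 9.1]{eemop}. This is a misprint. The term occurs in the
ansatz used in the proof there, and it appears with coefficient
$\frac12$ in the table of \cite[Remark 9.3]{eemop}, which lists the
same twelve terms as above.
\end{remark}

\appendix
\section{The differentials of the second kind}\label{norm}

In \cite{eemop} the $\sigma$-function is a function
$\tilde\sigma=ae^q\theta$ in which $q$ is specified by three
differentials $\eta_j$ of the second kind. Its quasi-periodicity law
says that, for every cycle $\gamma$,
\begin{equation}\label{quasi}
(\partial_j\log\tilde\sigma)\Big(u+\oint_\gamma\omega\Big)
-(\partial_j\log\tilde\sigma)(u)=\oint_\gamma\eta_j .
\end{equation}
Here
\begin{equation}\label{eta}
\eta_3=-x^2\omega_1,\qquad \eta_2=-(2xy+\mu_1x^2)\,\omega_1 .
\end{equation}
Of $\eta_1$ we need only that, for the curve \eqref{purecurve}, it has
the form $h(x)\,y\,\omega_1$ with $h$ a polynomial. The addition
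formulae are not homogeneous in $\sigma$, so they presuppose a choice
of $a$. As in \cite{eeo} we take $\tilde\sigma_1(0)=1$, which is
$\varepsilon=1$ in the notation of \cite[Theorem 6.1]{eemop}.

\begin{prop}
We have $\tilde\sigma=e^{bu_1^2}\sigma$ for a constant $b$, and $b=0$
for the curve \eqref{purecurve}. Theorems \ref{T1} and \ref{T2} hold
unchanged for $\tilde\sigma$.
\end{prop}

\begin{proof}
With $\sigma$ in place of $\tilde\sigma$, the left side of
\eqref{quasi} is independent of $u$ by (R1). Take $u=A(P)-A(P')$ and
move $P$ round $\gamma$. The left side is then the integral over
$\gamma$ of
\begin{equation}\label{form}
-(\wp_{1j}+x\wp_{2j}+y\wp_{3j})\,\omega_1,
\end{equation}
with the $\wp_{ij}$ evaluated at $A(P)-A(P')$. By Lemma \ref{diff} and
\eqref{jets}, these values are
\begin{gather*}
\wp_{13}=-xz,\qquad \wp_{23}=x+z,\qquad \wp_{33}=0,\\
\wp_{12}=-xw-yz-\mu_1xz,\qquad \wp_{22}=y+w+\mu_1(x+z).
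\end{gather*}
So for $j=2,3$ the form \eqref{form} is exactly $\eta_j$. The quadratic
form $\log(\tilde\sigma/\sigma)$ thus has periodic derivatives with
respect to $u_2$ and $u_3$. These must vanish, so the form is $bu_1^2$.
The factor $e^{bu_1^2}$ cancels on the left of Theorem \ref{T1}. On the
right it only adds a constant to $\wp_{11}$, which cancels in
$[\wp_{11},1]$.

For the curve \eqref{purecurve}, consider the increments of
$\partial_1\log\tilde\sigma$ and $\partial_1\log\sigma$ along
$\ell\in\Lambda$. Replacing $\ell$ by $[\zeta]\ell$ multiplies both by
$\zeta^2$: the first by the shape of $\eta_1$, the second by Lemma
\ref{sym}. Their difference $2b\ell_1$ is multiplied by $\zeta$. Hence
$b=0$.
\end{proof}

\begin{remark}
The term $\mu_1x^2$ of $\eta_2$ is printed in \cite{eemop} with the
opposite sign. The sign in \eqref{eta} is the only one compatible with
\eqref{quasi}. Indeed, a change of $q$ alters the increments only by
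periods of holomorphic forms, and $x^2\omega_1$, having a single pole
of order two, is not cohomologous to such a form. The terms of the
expansion displayed in \cite[Theorem 6.1]{eemop} agree with
\eqref{sig} and with $\rho_{33}=G$.
\end{remark}

\end{document}
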